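# How much of the moduli of tori is needed to detect torsion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of Berwick-Evans's cocycle map from partially-defined $2|1$-Euclidean field theories to $\mathrm{KO}_{\mathrm{MF}}$. By Serre duality, the homotopy that carries the torsion becomes an integral over a compact piece of the modular fundamental domain, and Stokes' theorem verifies it. The families index is handled by a finite rank perturbation. The construction needs neither the hypothesis of energy cutoffs nor a lower bound on momentum.

## 1. Introduction and statement of results

Write $\mathrm{MF}_w$ for the weakly holomorphic modular forms of weight $w$ for $\mathrm{SL}_2(\mathbb Z)$. Weights are even throughout. The spectrum $\mathrm{KO}_{\mathrm{MF}}$ is the homotopy pullback of
$$\mathrm{KO}((q))\xrightarrow{\ \text{Pontryagin character}\ }\mathrm H_{\mathbb C((q))[u^{\pm2}]}\xleftarrow{\ q\text{-expansion}\ }\mathrm H_{\mathrm{MF}},$$
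where $\mathrm{MF}_w$ sits in $\pi_{2w}$ and $\mathrm{KO}((q))=\operatorname{colim}_J\prod_{k\ge -J}\mathrm{KO}$.

Berwick-Evans introduced groupoids $2|1\text{-eft}^n(M)$ of partially-defined field theories over a manifold $M$, and showed that their objects give classes in $\mathrm{KO}^n_{\mathrm{MF}}(M)$ [BE1, Theorem 1.1]. We reprove that theorem in the following form. Put $\phi(q)=\prod_{j>0}(1-q^j)$.

**Theorem 1.1.** *For every smooth manifold $M$ and $n\in\mathbb Z$ there is a cocycle map*
$$2|1\text{-eft}^n(M)\longrightarrow \mathrm{KO}^n_{\mathrm{MF}}(M),\qquad E\mapsto[E],$$
*natural in $M$ and constant on isomorphism and concordance classes. The image of $[E]$ in $\mathrm{KO}((q))^n(M)$ is $\phi(q)^{-n}\sum_k q^k\operatorname{Ind}(D_k)$, where $D_k$ is the supercharge in momentum $k$. Its image in $\mathrm H^n(M;\mathrm{MF})$ is the class of the partition function $Z$.*

The class $[E]$ holds more than these two images. Example 4.3 exhibits an element of order 24 that neither image sees.

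### 1.1. Context

Stolz and Teichner conjecture that fully extended $2|1$-Euclidean field theories are cocycles for $\mathrm{TMF}$ [ST]. There is a map $\mathrm{TMF}\to\mathrm{KO}_{\mathrm{MF}}$, so Theorem 1.1 is an approximation to their conjecture. A class in the pullback requires an index, a modular cohomology class, and a homotopy between them. The homotopy contains the secondary invariants of Bunke–Naumann [BN] and Gaiotto–Johnson-Freyd [GJF].

### 1.2. Relation to prior work

The proof in [BE1, §9] solves a $\bar\partial$-equation on the upper half plane with control at the cusp, and adds Chern–Simons forms for the varying circumference. It glues local index bundles through a topological category of Clifford modules, and compares Chern characters in Čech–de Rham complexes for a tower of covers. The index theory comes from [BE2]. It rests on the hypothesis that smooth index bundles and certain limits of Chern–Simons forms exist. We use none of these steps, and we do not use that hypothesis.

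Our ingredients have the following sources.

- The duality between weights $w$ and $2-w$ is Serre duality as used by Borcherds [Bo]. The Stokes argument is that of Bruinier–Funke [BF], and the triangular bases are as in [DJ].
- Tachikawa–Yamashita [TYa] use this duality to separate the Bunke–Naumann invariant into numerical invariants.
- The closest antecedent of formula (1.1) below is the spectral invariant of Tachikawa–Yonekura [TYo]. At a physical level of rigor, they integrate the expectation value of the supercharge over the fundamental domain, and they recover the secondary invariant of a theory from it.
- Suspension and stabilization of Fredholm families are due to Atiyah–Singer [AS1, AS2]. Their combination with eta forms follows Bunke [Bu] and Freed–Lott [FL]. The transgression formula is Quillen's [Q]; see also [BGV, Ch. 9].

What we add is the observation that these tools give the entire cocycle, in families and in all degrees, from the trace class condition alone.

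### 1.3. Detailed overview of results

Let $z=x+iy$ be the modulus of a cylinder or torus, and let $q=e^{2\pi iz}$. We only evaluate a theory on cylinders of circumference $1$ and on tori of volume $1$. There, an object $E$ of $2|1\text{-eft}^n(M)$ provides the following data.

**(E1)** A graded bundle $\mathcal E\to M$ of nuclear Fréchet spaces. It has a hermitian metric, a real structure, and commuting actions of $\mathrm{Cl}_n$ and $S^1$ compatible with both. The weight bundles of $S^1$ are denoted $\mathcal E_k$, $k\in\mathbb Z$.

**(E2)** A Clifford linear superconnection $\mathbb A=\bigoplus\mathbb A_k$ whose degree zero part $D=\bigoplus D_k$ is real and symmetric. The cylinders act by a semigroup $\rho(z)$, smooth for $y\ge0$ and nuclear for $y>0$, with $\rho(z)|_{\mathcal E_k}=q^ke^{-y\mathbb A_k^2}$.

**(E3)** For each $w$, forms $Z\in\Omega^{n+2w}(M)$ and $Z_{\bar z}\in\Omega^{n+2w-1}(M)$ depending smoothly on $z$, $y>0$. The form $Z$ is closed, transforms with weight $w$, and satisfies $\partial_{\bar z}Z=dZ_{\bar z}$.

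**(E4)** On the line $y=1$, where circumference and volume are both $1$, the form $Z$ is the degree $n+2w$ part of $\kappa_w\,\phi(q)^{-n}\,\mathrm{sTr}_{\mathrm{Cl}_n}\rho(z)$.

These are the terms in which the groupoid is defined [BE1, Definitions 1.14 and 1.21, §8.5]. The superconnection is the derivative of the cylinder operators in the odd direction, and the metric and real structure come from reflection positivity. The meaning of nuclearity in families is spelled out in §3.1.

We have made two normalizations. First, $\mathbb A$ is rescaled to absorb a factor $2$ in the exponent. Second, $Z$ and $Z_{\bar z}$ are multiplied by the nonzero constant $\kappa_w$ of §3.3, which restores the powers of $2\pi i$ in the Pontryagin character.

For $g\in\mathrm{MF}_{2-w}$ define numbers $g^{(k)}$ by
$$\phi(q)^{-n}g=\sum_k g^{(k)}q^{-k},$$
and let
$$\mathcal F=\{z:\ |x|\le\tfrac12,\ |z|\ge1,\ 0<y\le1\}.$$
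In §2 we show that a homotopy as in §1.1 amounts to one primitive for each such $g$. In §3 we attach to each $\mathbb A_k$ an index and a globally defined eta form $\eta_k$. In §4 we check that the required primitive is
$$\beta(g)=-2i\int_{\mathcal F}g\,Z_{\bar z}\,dx\,dy\;-\;\sum_k g^{(k)}\eta_k. \tag{1.1}$$

## 2. Describing $\mathrm{KO}_{\mathrm{MF}}$ by Serre duality

### 2.1. The truncated fundamental domain

**Lemma 2.1.** *If a smooth function $F$ on the upper half plane transforms with weight $2$, then*
$$\int_{-1/2}^{1/2}F(x+i)\,dx=-2i\int_{\mathcal F}\partial_{\bar z}F\,dx\,dy.$$

*Proof.* Apply Stokes' theorem to the invariant form $F\,dz$, whose differential is $2i\,\partial_{\bar z}F\,dx\wedge dy$. The vertical sides of $\mathcal F$ cancel under $z\mapsto z+1$. The two halves of the arc cancel under $z\mapsto-1/z$. The top edge is traversed leftwards. ∎

Let $\langle f,g\rangle$ denote the constant term of a product $fg$ of Laurent series.

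**Lemma 2.2.** *This pairing induces an isomorphism $\mathbb C((q))/\mathrm{MF}_w\cong\operatorname{Hom}(\mathrm{MF}_{2-w},\mathbb C)$.*

*Proof.* The pairing vanishes on $\mathrm{MF}_w\times\mathrm{MF}_{2-w}$ by Lemma 2.1. Write $w=12l+w'$ with $w'\in\{0,4,6,8,10,14\}$, and let $E_{w'}$ be the normalized Eisenstein series, with $E_0=1$. Multiply $\Delta^lE_{w'}$ and $\Delta^{-1-l}E_{14-w'}$ by powers of the $j$-invariant. This gives $f_k\in\mathrm{MF}_w$ with leading term $q^k$ for each $k\le l$, and $g_k\in\mathrm{MF}_{2-w}$ with leading term $q^{-k}$ for each $k>l$.

No element of $\mathrm{MF}_{2-w}$ has leading term $q^{-k}$ with $k\le l$, since it would pair nontrivially with $f_k$. Hence the $g_k$ form a basis. Now consider
$$q^{l+1}\mathbb C[[q]]\longrightarrow\mathbb C((q))/\mathrm{MF}_w\longrightarrow\operatorname{Hom}(\mathrm{MF}_{2-w},\mathbb C)=\prod_{k>l}\mathbb C.$$
The first map is onto, by subtracting multiples of the $f_k$. The composite is unitriangular, hence bijective. So both maps are bijective. ∎

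### 2.2. Cocycles

Fix $m\ge0$ with $n+m\equiv0\pmod 8$, and write $S^m=\mathbb R^m\cup\{\infty\}$. Let $\mathrm{Gr}\simeq\mathbb Z\times BO$ be the colimit over $N$ of the spaces of all linear subspaces of $\mathbb R^N\oplus\mathbb R^N$. The maps in the colimit add the last basis vector of the second summand, and the base point is $0\oplus\mathbb R^N$.

Let $\mathcal N$ multiply forms of degrees $4j$ and $4j-1$ by $(2\pi i)^{-2j}$ and discard all other degrees. It commutes with $d$ on odd forms. If $\nabla$ is the projection connection on the tautological bundle, then
$$\omega=\mathcal N\operatorname{tr}e^{-\nabla^2}-N$$
is a closed form on $\mathrm{Gr}$ representing the Pontryagin character.

A *based map* is a map $f\colon M\times S^m\to\mathrm{Gr}$ that locally factors smoothly through a finite stage and sends $M\times\infty$ to the base point. It has a class $[f]\in\mathrm{KO}^{-m}(M)=\mathrm{KO}^n(M)$ and a character form $\mathrm{ch}(f)=\int_{S^m}f^*\omega$. Fiber integrals are signed so as to commute with $d$.

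**Proposition 2.3.** *Suppose we are given*

1. *based maps $f_k$, $k\in\mathbb Z$, which locally on $M$ equal the base point for $k\ll0$;*
2. *for each $w$, a linear map $\beta\colon\mathrm{MF}_{2-w}\to\Omega^{n+2w-1}(M)$ such that, in degree $n+2w$,*
$$d\beta(g)=\sum_kg^{(k)}\mathrm{ch}(f_k). \tag{2.1}$$

*These data determine a class in $\mathrm{KO}^n_{\mathrm{MF}}(M)$, naturally in $M$, which lifts $\phi(q)^{-n}\sum q^k[f_k]$.*

*Proof.* The sum in (2.1) is locally finite, because $g^{(k)}=0$ for $k\gg0$.

Since $q$-expansion is injective, its cofiber is the Eilenberg–MacLane spectrum $\mathrm H_Q$ with $\pi_{2w}=\mathbb C((q))/\mathrm{MF}_w$. So $\mathrm{KO}_{\mathrm{MF}}$ is the fiber of $\mathrm{KO}((q))\to\mathrm H_Q$. As $\phi(q)$ is a unit of $\mathbb Z((q))$, it is also the fiber of the composite
$$c\colon\mathrm{KO}((q))\xrightarrow{\phi^{-n}}\mathrm{KO}((q))\to\mathrm H_Q.$$

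In degree $n+m$ the source is represented by $\operatorname{colim}_J\prod_{k\ge-J}\mathrm{Gr}$. We pass to smooth singular complexes, so that forms are cochains. By Lemma 2.2, $c$ has one component for each $g$ in a basis of each $\mathrm{MF}_{2-w}$. That component is represented by the degree $n+m+2w$ part of $\sum_kg^{(k)}\omega_k$, where $\omega_k$ is pulled back from the $k$th factor. The homotopy expressing this is unique up to homotopy. Indeed, the colimit is an H-space with rational homotopy in degrees divisible by $4$, so it has no odd rational cohomology.

Thus a lift of $(f_k)$ to the fiber of $c$ is specified by primitives of the forms $\sum_kg^{(k)}f_k^*\omega$, relative to $M\times\infty$ and modulo exact forms. Integration over $S^m$ is a quasi-isomorphism from relative forms to forms on $M$, so $\beta$ specifies exactly such primitives. The lift has a class in $\mathrm{KO}^{n+m}_{\mathrm{MF}}(M\times S^m,M\times\infty)=\mathrm{KO}^n_{\mathrm{MF}}(M)$. Each step commutes with pullback. ∎

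## 3. The families index of a trace class superconnection

### 3.1. Nuclear operators

Let $\mathcal E\to M$ be a graded bundle of nuclear Fréchet spaces with a hermitian metric. An *operator* is a continuous $\Omega(M)$-linear endomorphism of $\Omega(M;\mathcal E)$. A smooth family of operators is an operator over the product of $M$ with the parameter space.

An operator is *nuclear* if, over small open sets $U$, it has the form $\sum_jc_j\,a_j\otimes b_j$. Here the $c_j>0$ are summable, the $a_j$ are bounded in $\Omega(U;\mathcal E)$, and the $b_j$ are equicontinuous $\Omega(U)$-linear functionals.

Nuclear operators form an ideal. Nuclear Fréchet spaces have the approximation property, so the supertrace $\sum\pm c_jb_j(a_j)$ does not depend on the presentation. Working term by term, it vanishes on supercommutators with operators, and $d\,\mathrm{sTr}R=\mathrm{sTr}[\mathbb A,R]$ for any superconnection $\mathbb A$. All estimates on forms below hold with all derivatives, on compact sets.

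**Lemma 3.1.** *Let $R$ be an even nuclear operator and $p\in M$. The nonzero eigenvalues of its degree zero part $R^{[0]}_p$ have finite algebraic multiplicity, are bounded, and accumulate only at $0$. Suppose they all have modulus less than $\theta>0$. Then the same holds near $p$, and there*
$$\mathrm{sTr}(XR^j)=O(\theta^j),\qquad j\ge1,$$
*uniformly for $X$ in any equicontinuous set of operators.*

*Proof.* Factor $R=ab$ through a graded $\ell^2$ by setting $b(v)=(\sqrt{c_j}\,b_j(v))_j$ and $a(\xi)=\sum\sqrt{c_j}\,a_j\xi_j$. The matrix entries of $T=ba$ are $\sqrt{c_jc_{j'}}\,b_j(a_{j'})$, so $T$ is a smooth form with values in Hilbert–Schmidt operators. The forms $bXa$ are also Hilbert–Schmidt, uniformly in $X$.

The map $a^{[0]}$ identifies the generalized eigenspaces of $T^{[0]}$ and $R^{[0]}$ for nonzero eigenvalues. The first claim is therefore the spectral theory of compact operators.

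Near $p$ the spectrum of $T^{[0]}$ stays in $|\zeta|<\theta$. Since $T-T^{[0]}$ is nilpotent, $(\zeta-T)^{-1}$ is smooth there for $|\zeta|=\theta$. Hence
$$T^j=\frac1{2\pi i}\oint_{|\zeta|=\theta}\zeta^j(\zeta-T)^{-1}d\zeta=O(\theta^j).$$
For $j\ge2$ we have $\mathrm{sTr}(XR^j)=\mathrm{sTr}(bXa\cdot T\cdot T^{j-2})$, which gives the estimate. The case $j=1$ is immediate from the formula for the supertrace. ∎

**Definition 3.2.** A superconnection $\mathbb A$ is *trace class* if $D=\mathbb A^{[0]}$ is symmetric and there is a smooth family of operators $\rho_t=e^{-t\mathbb A^2}$, $t\ge0$, nuclear for $t>0$, with $\rho_0=1$ and $\partial_t\rho_t=-\mathbb A^2\rho_t=-\rho_t\mathbb A^2$.

If $v_u$ solves the heat equation, then $\rho_{t-u}v_u$ is constant in $u$, so solutions are unique. This yields the semigroup law, the relation $[\mathbb A,\rho_t]=0$, and Duhamel's formula.

**Lemma 3.3.** *Let $\mathbb A$ be trace class. The eigenvalues $\nu$ of $D_p^2$ are nonnegative and discrete, and the nonzero eigenvalues of $e^{-D_p^2}$ are the numbers $e^{-\nu}$. If $\lambda>0$ is not an eigenvalue, the eigenspaces with $\nu<\lambda$ form a smooth finite rank subbundle $\mathcal H^{<\lambda}$ near $p$.*

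*Proof.* By uniqueness, $e^{-D_p^2}$ acts by $e^{-\nu}$ on the $\nu$-eigenspace of $D_p^2$. Conversely, a generalized eigenspace of $e^{-D_p^2}$ for a nonzero eigenvalue is finite-dimensional and $D_p$-invariant, so the symmetric operator $D_p$ is diagonalizable on it.

Take $R=\rho_1$ in the proof of Lemma 3.1. Near $p$, the Riesz projection of $T^{[0]}$ for the eigenvalues of modulus greater than $e^{-\lambda}$ is smooth and of finite rank. The map $a^{[0]}$ carries its image isomorphically onto $\mathcal H^{<\lambda}$. ∎

**Lemma 3.4.** *Let $\mathbb A$ be trace class, and let $K$ be an odd symmetric bundle endomorphism that locally factors through a finite rank bundle. Then $\mathbb A+K$ is trace class.*

*Proof.* By the Leibniz rule, $L=[\mathbb A,K]+K^2$ locally factors as $ab$ through a trivial bundle of finite rank. Put
$$\rho'_t=\sum_{j\ge0}(-1)^j\int_{t_0+\dots+t_j=t}\rho_{t_0}L\rho_{t_1}L\cdots L\rho_{t_j}.$$
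The inner factors $b\rho_ua$ are finite matrices of forms, smooth for $u\ge0$, and the simplex has volume $t^j/j!$. So the series converges with all derivatives. It solves both heat equations for $\mathbb A^2+L=(\mathbb A+K)^2$, and
$$\rho'_t-\rho_t=-\int_0^t(\rho'_{t-u}a)(b\rho_u)\,du.$$
Expand the smooth function $u\mapsto\rho'_{t-u}a$ in Chebyshev polynomials on $[0,t]$. Its coefficients decay rapidly in every seminorm. The integrals of $b\rho_u$ against these uniformly bounded polynomials are equicontinuous. This presents $\rho'_t-\rho_t$ as a nuclear operator. ∎

### 3.2. Eta forms

Suppose $\mathbb A_r$ is a family of trace class superconnections whose heat operators are smooth and nuclear jointly with $r$. Write $\rho_1=\rho_{1/2}^2$ and apply Duhamel's formula to $\partial_r\rho_{1/2}$. Cyclicity of the supertrace gives
$$\partial_r\,\mathrm{sTr}\,e^{-\mathbb A_r^2}=-\mathrm{sTr}\big([\mathbb A_r,\dot{\mathbb A}_r]e^{-\mathbb A_r^2}\big)=-d\,\mathrm{sTr}\big(\dot{\mathbb A}_re^{-\mathbb A_r^2}\big). \tag{3.1}$$

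Let $\deg$ denote the form degree, and put $B=\sum_j(1-j)\mathbb A^{[j]}$. This is an operator, since the connection term drops out.

**Lemma 3.5.** *If $\mathbb A$ is trace class and $D$ is injective on each fiber, then*
$$\eta(\mathbb A)=\frac12\int_1^\infty t^{-(\deg+1)/2}\,\mathrm{sTr}\big(Be^{-t\mathbb A^2}\big)\,dt \tag{3.2}$$
*converges and $d\eta(\mathbb A)=\mathrm{sTr}\,e^{-\mathbb A^2}$. If instead $D+K$ is injective, with $K$ as in Lemma 3.4, then*
$$\eta(\mathbb A,K)=\int_0^1\mathrm{sTr}\big(Ke^{-(\mathbb A+rK)^2}\big)\,dr+\eta(\mathbb A+K) \tag{3.3}$$
*satisfies $d\eta(\mathbb A,K)=\mathrm{sTr}\,e^{-\mathbb A^2}$.*

*Proof.* By Lemma 3.3 we may take $\theta<1$ in Lemma 3.1 for $R=\rho_1$. Writing $\rho_t=\rho_uR^j$ with $0\le u\le1$ shows that $\mathrm{sTr}(X\rho_t)$ decays exponentially for each operator $X$.

Now apply (3.1) to $\mathbb A_t=t^{1/2}\,t^{-\deg/2}\mathbb A\,t^{\deg/2}$. Its Chern form $t^{-\deg/2}\mathrm{sTr}\rho_t$ tends to $0$, and $\mathrm{sTr}(\dot{\mathbb A}_te^{-\mathbb A_t^2})$ is the integrand of (3.2), including the factor $\tfrac12$. This proves the first claim. For the second, apply Lemma 3.4 with $r$ as a parameter, and then apply (3.1) to $\mathbb A+rK$. ∎

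### 3.3. The index

Now let $\mathcal E$ have a real structure and a compatible $\mathrm{Cl}_n$-action. Let $\mathbb A$ be trace class and Clifford linear, with $D$ real.

The graded algebras $\mathrm{Cl}_n$ and $\mathrm{Cl}_{-m}$ are Morita equivalent [ABS]. The equivalence implements Bott periodicity and changes the Clifford supertrace by a nonzero constant. So we may assume that the action is by odd, real, symmetric, anticommuting involutions $e_1,\dots,e_m$ that supercommute with $\mathbb A$.

Over $M\times\mathbb R^m$, with coordinates $s_j$, form the suspension
$$\mathbb A^s=\mathbb A+d_{\mathbb R^m}+\sum s_je_j,\qquad D^s=D+\sum s_je_j.$$
Then $(D^s)^2=D^2+|s|^2$ and
$$e^{-t(\mathbb A^s)^2}=e^{-t|s|^2}\prod_j(1-t\,ds_j\,e_j)\;e^{-t\mathbb A^2}, \tag{3.4}$$
so $\mathbb A^s$ is trace class. Define
$$\mathrm{Ch}(\mathbb A)=\int_{\mathbb R^m}\mathcal N\,\mathrm{sTr}\,e^{-(\mathbb A^s)^2}.$$
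The integral selects the term of (3.4) containing $e_1\cdots e_m$. In degree $n+2w$ it therefore equals $\kappa_w\,\mathrm{sTr}_{\mathrm{Cl}_n}e^{-\mathbb A^2}$ for a universal constant $\kappa_w\ne0$. This is the constant in (E4).

**Definition 3.6.** A *probe* is a smooth linear map $\sigma$ from the real part of $\mathcal E$ to $\mathbb R^\infty$ that is injective on each $\ker D_p$. Near each point it must take values in some $\mathbb R^N$ and factor through the orthogonal projection to some $\mathcal H^{<\lambda}$.

Probes exist. Take a locally finite cover of $M$ by open sets on which some $\mathcal H^{<\lambda}$ with $\lambda\le1$ is defined and trivial. Multiply the trivializations by a partition of unity and take their direct sum. This probe vanishes wherever $D^2$ has no eigenvalue below $1$.

**Proposition 3.7.** *A probe determines a based map $f$ and a form $\eta$ on $M$ with*
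$$\mathrm{Ch}(\mathbb A)-\mathrm{ch}(f)=d\eta.$$
*The class $[f]$ is the Clifford index $\operatorname{Ind}(D)$. The construction commutes with pullbacks and isomorphisms. On an open set where $\sigma=0$, the map $f$ is the base point and $\eta=\int_{\mathbb R^m}\mathcal N\eta(\mathbb A^s)$.*

*Proof.* Fix once and for all a real function $\chi$ supported in the open unit ball of $\mathbb R^m$, with $\chi(0)=1$. Work locally on $M$, with $N$ and $\lambda$ as in Definition 3.6. Write $\mathcal H^\pm$ for the even and odd parts of the real bundle $\mathcal H^{<\lambda}$.

*The map $f$.* Put $\Phi=\chi(s)(\sigma|_{\mathcal H^-})^*\colon\mathbb R^N\to\mathcal H^-$. The map
$$\mathcal H^+\oplus\mathbb R^N\to\mathcal H^-,\qquad(v,\xi)\mapsto D^sv+\Phi\xi$$
is onto. Indeed, a nonzero vector $u$ orthogonal to its image satisfies $D^su=0$, which forces $s=0$ and $Du=0$. It then satisfies $\sigma(u)=0$, which is impossible.

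The kernel $V$ is thus a smooth vector bundle. It does not depend on $\lambda$, since $D^s$ is injective on $(\mathcal H^{<\lambda})^\perp$. The map $(v,\xi)\mapsto(\sigma v,\xi)$ embeds $V$ in $\mathbb R^N\oplus\mathbb R^N$, because $\xi=0$ implies $v\in\ker D$. Let $f$ classify this subbundle.

The definition is compatible with increasing $N$, so $f$ is global. It equals the base point for $|s|\ge1$ and wherever $\sigma=0$. The class $[V]-N$ is the stabilized index of the suspended family, which is the Atiyah–Singer description of $\operatorname{Ind}(D)$ [AS1, AS2].

*The form $\eta$.* Let $\Pi V$ be the complexification of $V$, placed in odd degree. Give it the metric induced from $\mathcal H^+\oplus\mathbb R^N$ and the connection $f^*\nabla$. On $\mathcal E\oplus\mathbb C^N\oplus\Pi V$ consider $\tilde{\mathbb A}=\mathbb A^s\oplus d\oplus f^*\nabla$. Let $K$ be the odd symmetric endomorphism whose even-to-odd part is
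$$(v,\xi)\mapsto\big(\Phi\xi,\ \mathrm{pr}_V(v,\xi)\big),$$
where $\mathrm{pr}_V$ is orthogonal projection.

On $\mathcal H^{<\lambda}\oplus\mathbb C^N\oplus\Pi V$, the even-to-odd part of $D^s+K$ is a surjection together with the projection to its kernel. It is therefore bijective, and so is its adjoint. On the orthogonal complement, $K=0$ and $D^s$ is injective. Lemma 3.5 now gives
$$\mathcal N\,\mathrm{sTr}\,e^{-(\mathbb A^s)^2}-f^*\omega=d\,\mathcal N\eta(\tilde{\mathbb A},K). \tag{3.5}$$

Increasing $N$ adds a summand $\mathbb C^{1|1}$ with trivial connection and constant $K$. This summand contributes zero to (3.3), because its heat operator is scalar and $K$ is odd. So $\eta(\tilde{\mathbb A},K)$ is a global form on $M\times\mathbb R^m$. For the same reason, it equals $\eta(\mathbb A^s)$ for $|s|\ge1$ and on open sets where $\sigma=0$.

By (3.4), the integrand of $\eta(\mathbb A^s)$ is a finite sum of terms
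$$e^{-t|s|^2}\cdot(\text{monomial in }s,\ ds,\ t^{\pm1/2})\cdot\mathrm{sTr}\big(Xe^{-t\mathbb A^2}\big)_{[j]}. \tag{3.6}$$
Here $[j]$ denotes the part of form degree $j$, and $X$ is a product of Clifford generators and at most one $B$. By Lemmas 3.1 and 3.3 the last factor is $O(e^{t/2})$. Hence $\eta(\mathbb A^s)$ decays rapidly as $|s|\to\infty$.

Set $\eta=\int_{\mathbb R^m}\mathcal N\eta(\tilde{\mathbb A},K)$ and integrate (3.5) over $\mathbb R^m$. All the formulas commute with pullbacks and isomorphisms. ∎

## 4. The cocycle map

Let $E$ be an object of $2|1\text{-eft}^n(M)$. By (E2), each $\mathbb A_k$ is trace class, with $e^{-t\mathbb A_k^2}=e^{2\pi kt}\rho(it)|_{\mathcal E_k}$.

### 4.1. Negative momenta

**Lemma 4.1.** *There are probes $\sigma_k$ for the $\mathbb A_k$ which locally vanish for $k\ll0$. For any such probes, the forms $\eta_k$ of Proposition 3.7 are locally $O(e^{2\pi k})$ as $k\to-\infty$.*

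*Proof.* Apply Lemma 3.1 to $R=\rho(i)$ near a point of $M$, with $\theta=e^c$ large. Each eigenvalue $\nu$ of $D_k^2$ satisfies $e^{-2\pi k-\nu}<e^c$. So $\nu>1$ for $k\ll0$, and the probes constructed after Definition 3.6 vanish.

The projections $\pi_k$ onto $\mathcal E_k$ are equicontinuous, being Fourier coefficients of the circle action. For $X$ as in (3.6), Lemma 3.1 therefore gives
$$\mathrm{sTr}\big(Xe^{-t\mathbb A_k^2}\big)=e^{2\pi kt}\,\mathrm{sTr}\big(X\pi_k\rho(it)\big)=O\big(e^{(2\pi k+c)t}\big),$$
uniformly in $k$ and $t\ge1$. Where $\sigma_k=0$, the form $\eta_k$ is obtained by integrating the terms (3.6) over $s\in\mathbb R^m$ and $t\ge1$. The estimate follows. ∎

### 4.2. The proof of Theorem 1.1

*Proof.* Choose probes as in Lemma 4.1, and let $(f_k,\eta_k)$ be given by Proposition 3.7. Define $\beta$ by (1.1), taking components of degree $n+2w-1$.

The series in (1.1) converges. Indeed, $g^{(k)}=0$ for $k\gg0$. Also $g^{(k)}=O(e^{-\pi k})$ as $k\to-\infty$, because $\phi^{-n}g$ is holomorphic on $0<|q|<1$. Lemma 4.1 then gives $g^{(k)}\eta_k=O(e^{\pi k})$.

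The product $gZ$ has weight $2$. By (E3) and Lemma 2.1,
$$d\Big(-2i\int_{\mathcal F}gZ_{\bar z}\,dx\,dy\Big)=-2i\int_{\mathcal F}\partial_{\bar z}(gZ)\,dx\,dy=\int_{-1/2}^{1/2}(gZ)(x+i)\,dx.$$
The $k$th Fourier coefficient of $\kappa_w\,\mathrm{sTr}_{\mathrm{Cl}_n}\rho(x+i)$ is $e^{-2\pi k}\mathrm{Ch}(\mathbb A_k)$. By (E4), the last integral is therefore $\sum_kg^{(k)}\mathrm{Ch}(\mathbb A_k)$. Hence
$$d\beta(g)=\sum_kg^{(k)}\big(\mathrm{Ch}(\mathbb A_k)-d\eta_k\big)=\sum_kg^{(k)}\mathrm{ch}(f_k).$$
This is (2.1). Proposition 2.3 gives a class $[E]\in\mathrm{KO}^n_{\mathrm{MF}}(M)$ lifting $\phi(q)^{-n}\sum q^k\operatorname{Ind}(D_k)$.

*Invariance.* For theories equipped with probes, the construction commutes with pullbacks and isomorphisms. Let $\iota,\iota'\colon\mathbb R^\infty\to\mathbb R^\infty$ send the $j$th basis vector to the $2j$th and the $(2j-1)$st, respectively. Two choices $\sigma_k,\sigma_k'$ are joined by the three straight lines
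$$\sigma_k\ \leadsto\ \iota\sigma_k\ \leadsto\ \iota'\sigma'_k\ \leadsto\ \sigma'_k.$$
Each line is a system of probes for the pullback of $E$ to $M\times\mathbb R$, and it locally vanishes for $k\ll0$. Homotopy invariance of $\mathrm{KO}_{\mathrm{MF}}$ shows that $[E]$ is independent of the probes. So $[E]$ is natural and invariant under isomorphism. Homotopy invariance then also makes it invariant under concordance.

*The modular image.* Let $C$ be a smooth cycle in $M$ of dimension $n+2w$. By (E3), $\int_CZ$ is holomorphic of weight $w$. Its $q$-expansion, read on $y=1$, is
$$\phi(q)^{-n}\sum q^k\int_C\mathrm{Ch}(\mathbb A_k)=\phi(q)^{-n}\sum q^k\int_C\mathrm{ch}(f_k).$$
This has a finite pole since $C$ is compact. Thus $[Z]$ lies in $\mathrm H^n(M;\mathrm{MF})$ and has the same $q$-expansion as the image of $[E]$. Since $q$-expansion is injective, the two classes agree. ∎

### 4.3. Comparison with the original construction

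**Remark 4.2.** Suppose $T$ has weight $w$ and solves $\partial_{\bar z}T=Z_{\bar z}$. Suppose also that
$$\Theta=T-\phi(q)^{-n}\sum q^k\eta_k,$$
expanded along $y=1$, is a Laurent series in $q$. Lemma 2.1 applied to $gT$ gives $\beta(g)=\langle\Theta,g\rangle$, and
$$d\Theta=\phi(q)^{-n}\sum q^k\mathrm{ch}(f_k)-(Z-dT).$$
So $[E]$ is represented by the index, the modular cocycle $Z-dT$, and the homotopy $\Theta$. This is the recipe of [BE1, §9.4], with the global form $\eta_k$ in place of a Čech cochain of local eta forms. We have not matched these two models of the transgression cochain by cochain, and Theorem 1.1 does not require it.

Formula (1.1) also covers two situations in which that recipe does not directly apply.

First, the definition of the groupoid ties $Z$ to $\mathbb A$, but does not so tie $Z_{\bar z}$. The homotopy in the recipe may then retain a dependence on $y$. For such objects, $[E]$ depends on our convention of evaluating at $y=1$ and volume $1$.

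Second, a lower bound on momentum is asserted in [BE1, Lemma 9.1], but (E1)–(E4) do not imply one. Over a point with $n=0$, take $\mathcal E_{-k}=\mathbb C^{1|1}$ with $D_{-k}^2=k^2$ for $k\ge1$. Let $\mathcal E$ consist of the rapidly decreasing sequences, and let $Z=Z_{\bar z}=0$.

**Example 4.3.** Take $M=S^3$, $n=m=0$, and a real $3$-form $H$. Let $\mathcal E=\mathcal E_0$ be the trivial even line, and put
$$\mathbb A=d+4\pi^2H,\qquad Z=1,\qquad Z_{\bar z}=H\,\partial_{\bar z}(1/y).$$
Up to normalization, this is the Euler theory of [BE1, §9.5] for the zero bundle with $3$-form $H$. Both images in Theorem 1.1 equal $1$.

With the identity as probe, $f_0$ is constant. The two terms of (3.3) are $-(1-e^{-1})4\pi^2H$ and $-e^{-1}4\pi^2H$, so $\eta_0=H$. Let $E_2=1-24q-72q^2-\cdots$, and recall that $E_2-3/(\pi y)$ has weight $2$. In Remark 4.2 we may take $T=(1/y-\pi E_2/3)H$, which gives $\Theta=-\pi E_2H/3$.

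Choose $\int_{S^3}H=-1/(4\pi)$. Up to sign, the reduced part of $[E]$ is then
$$E_2/12\ \in\ \pi_3\mathrm{KO}_{\mathrm{MF}}=\mathbb C((q))\big/\big(2\mathbb Z((q))+\mathrm{MF}_2\big).$$
We have $E_2/12\equiv1/12$ modulo $2\mathbb Z((q))$, and elements of $\mathrm{MF}_2$ have no constant term by Lemma 2.1. So this element has order exactly $24$.
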